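\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Global division of cohomology classes in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a sharp form of the global division theorem of Ein and Popa, as regards both the degree bound and the positivity of the twist. Let $X$ be a smooth projective variety of dimension $n$, with ideal sheaves $\fra,\frb$ and line bundles $L,B$. Suppose that $L\otimes\fra$ is generated by a space of sections $V$ and that $B\otimes\frb^\lambda$ is nef and abundant. By \cite{ep} Theorem 4.1, the cup product maps
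\begin{multline*}
V\otimes H^i\big(X,\OO_X(K_X+(m-1)L+B)\otimes\JJ(\fra^{m-1}\cdot\frb^\lambda)\big)\\
\longrightarrow H^i\big(X,\OO_X(K_X+mL+B)\otimes\JJ(\fra^{m}\cdot\frb^\lambda)\big)
\end{multline*}
are surjective for $m\ge n+2$. Let $d\le n$ be the dimension of the image of the rational map defined by $V$. We prove surjectivity for all $m\ge d+1$, except when $m=\dim V=d+1$, in which case we compute the cokernel (Theorem \ref{main}). The bound $d+1$ is optimal. In particular $n+2$ can be replaced by $n+1-i$, with one explicit exception (Corollary \ref{nbound}). The same results hold on compact K\"ahler manifolds, for any pseudo-effective $B$ and the multiplier ideals of any semipositive singular metric.

We also decide when abundance can be dropped. It is needed only along the general fibre of the map defined by $V$, and only up to numerical equivalence. If the twist is merely nef, of numerical dimension $\nu$ on that fibre, then the theorem still holds when $\nu=0$ or $i\ge n-d-\nu$, hence always for $i\ge n-d-1$. For \emph{every} remaining value of $(n,d,\nu,i)$ with $d\ge1$, division fails in arbitrarily high degrees $m$, already for trivial ideals (Theorem \ref{counter}). The basic example is a threefold, on which Koll\'ar vanishing fails for a nef twist.

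For global sections, the bound $m\ge n+1$ was obtained by Ein and Lazarsfeld when the twist is big and nef (\cite{el}, \cite{laz} 9.6.31). Without strict positivity, the analytic theorems that follow Skoda \cite{skoda} require $m\ge n+2$, or $m\ge\min\{n,\dim V-1\}+2$. These are due to Siu \cite{siu}, Varolin \cite{varolin} and Kim \cite{kim} on projective manifolds, and to Jeong \cite{jeong} on compact K\"ahler manifolds. They concern $i=0$, and come with $L^2$ estimates that we do not address. The model for our statement in degree $d+1$ is Green's computation of the Koszul cohomology of $K_X$ (\cite{green} \S2.c), which covers the case where $i=0$, $d=n$, and the ideals and the twist are trivial.

The method of pushing a Koszul complex down to the image of $X$ is that of \cite{ep}, and the bound $d+2$ for nef and abundant twists is implicit there. For singular metrics we combine it with theorems of Fujino and Matsumura recalled in \S2. The degree $d+1$ requires a further vanishing theorem, proved in \S3. The division theorem is in \S4 and the examples are in \S5.

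\section{Preliminaries}

We work over $\CC$,\footnote{Under the hypotheses of \cite{ep}, the conclusions extend to any algebraically closed field of characteristic zero by the Lefschetz principle.} and manifolds are connected. Projective spaces and bundles parametrize one-dimensional quotients. A \emph{boundary} is a $\QQ$-divisor with simple normal crossings support and coefficients in $[0,1)$.

\medskip
\noindent{\bf Singular metrics.}
Singular metrics $h=e^{-2\varphi}$ on line bundles have quasi-plurisubharmonic local weights $\varphi$. The curvature current $\Theta_h$ is normalized to represent the first Chern class. The multiplier ideal $\JJ(h)$ consists of the germs $u$ with $|u|^2e^{-2\varphi}$ locally integrable.

\begin{theorem}\label{analytic}
Let $Y$ be a compact K\"ahler manifold, $N$ a line bundle on $Y$ with a singular metric $h$, and $\KK=\omega_Y\otimes N\otimes\JJ(h)$.

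\noindent
(1) {\rm (\cite{fujino-kn} Theorem 1.3.)} Let $g:Y\to T$ be a holomorphic map to a projective manifold, and $\theta$ a K\"ahler form in the class of an ample line bundle on $T$. If $\Theta_h\ge\delta g^*\theta$ for some $\delta>0$, then $H^j(T,R^qg_*\KK)=0$ for all $q$ and all $j>0$.

\noindent
(2) {\rm (\cite{matsumura} Corollary 1.5.)} Let $g:Y\to T$ be a surjective holomorphic map to an analytic space. If $\Theta_h\ge0$, then $R^qg_*\KK=0$ for $q>\dim Y-\dim T$.

\noindent
(3) {\rm (\cite{fm} Theorem 1.10.)} In a base point free linear system of positive dimension on $Y$, the smooth members $Y'$ with $\JJ(h_{|Y'})=\JJ(h)\cdot\OO_{Y'}$ are dense in the Euclidean topology.
\end{theorem}

\noindent{\bf Nef divisors along fibres.}
We write $\nu(P)$ for the numerical dimension of a nef $\QQ$-divisor $P$. We use the following standard form of Kawamata--Viehweg vanishing, which reduces to the big and nef case by cutting with general, sufficiently ample divisors.

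\begin{theorem}\label{kv}
Let $N$ be a line bundle on a smooth projective variety $Y$, with $N\equiv P+\Delta$ for a nef $\QQ$-divisor $P$ and a boundary $\Delta$. Then $H^q(Y,\omega_Y\otimes N)=0$ for $q>\dim Y-\nu(P)$.
\end{theorem}

A nef $\QQ$-divisor $P$ is \emph{abundant} if $\kappa(P)=\nu(P)$. By \cite{kawamata} Proposition 2.1, this holds exactly when, on some birational model, $P$ is $\QQ$-linearly equivalent to the pull-back of a big and nef $\QQ$-divisor under a fibration. The base then has dimension $\nu(P)$.

Let $g:Y\to Z\subseteq\PP(V)$ be a surjective morphism from a smooth projective variety. Put $A=g^*\OO(1)$, $d=\dim Z$ and $e=\dim Y-d$. By a very general fibre we mean a connected component of the fibre over a very general point. For $P$ nef, let $\nu_g(P)$ be the numerical dimension of its restriction to such a fibre. If $G$ is ample on $Y$, this is the largest $k\le e$ with $P^k\cdot A^d\cdot G^{e-k}>0$. Expanding $(P+A')^{d+k}\cdot G^{e-k}$ for this $k$ gives
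\begin{equation}\label{numdim}
\nu(P+A')\ge d+\nu_g(P)
\end{equation}
whenever $A'$ is the pull-back of an ample $\QQ$-divisor on the normalization of $Z$.

We call $P$ \emph{fibrewise abundant} if its restriction to a very general fibre is numerically equivalent to a nef and abundant $\QQ$-divisor. This is automatic if $\nu_g(P)$ is $0$ or $e$. It also holds if $P$ is abundant, by the description above, since a big and nef divisor remains big and nef on every subvariety through a general point.

\begin{lemma}\label{descent}
Let $P$ be nef and fibrewise abundant. After replacing $Y$ by a higher smooth birational model, $g$ factors as $Y\overset{\pi}{\to}W\overset{g_W}{\to}Z$, with $W$ smooth projective and $\pi$ surjective, in such a way that $P\equiv\pi^*D$ for a nef $\QQ$-divisor $D$ on $W$, and $D+\epsilon g_W^*\OO(1)$ is big for every rational $\epsilon>0$.
\end{lemma}

\begin{proof}
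Let $\pi:Y\dashrightarrow W$ be the nef reduction of $P+A$ (\cite{bce} Theorem 2.1). This is an almost holomorphic dominant map with connected fibres, $P+A$ is numerically trivial on its general fibre, and it contracts every irreducible curve $\gamma$ through a very general point with $(P+A)\cdot\gamma=0$.

Put $\nu=\nu_g(P)$. By Kawamata's description applied to the fibres of $g$, a very general point $y\in Y$ lies on a subvariety of dimension $e-\nu$ on which $P$ and $A$ are numerically trivial. This subvariety is a point or is covered by irreducible curves through $y$, so $\pi$ maps it to a point. Hence $\dim W\le d+\nu$.

Since $P$ and $A$ are nef, both are numerically trivial on the general fibre of $\pi$. In particular $g$ contracts that fibre, and so factors through $W$ as a rational map. Passing to birational models, we may assume that $\pi$ and $g_W$ are morphisms. Now a nef divisor which is numerically trivial on the general fibre of a fibration becomes, after birational modifications of source and target, numerically the pull-back of a $\QQ$-divisor (\cite{lp} Lemma 3.1, based on \cite{lehmann}). So we may assume $P\equiv\pi^*D$, and then $D$ is nef. By (\ref{numdim}), the nef divisor $D+\epsilon g_W^*\OO(1)$ has numerical dimension at least $d+\nu\ge\dim W$. It is therefore big.
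\end{proof}

\section{Top cohomology of higher direct images}

Let $V$ be a vector space of dimension $s\ge2$, and let $\theta\in c_1(\OO(1))$ be a Fubini--Study form on $\PP(V)$. We define bundles $M$ and $Q=M^*$ of rank $s-1$ by the Euler sequences
$$0\to M\to V\otimes\OO\to\OO(1)\to0,\qquad 0\to\OO(-1)\to V^*\otimes\OO\to Q\to0.$$
Let $g:Y\to\PP(V)$ be a holomorphic map from a compact K\"ahler manifold, whose image $Z$ lies in no hyperplane. As before put $A=g^*\OO(1)$, $d=\dim Z\ge1$ and $e=\dim Y-d$. Given a line bundle $N$ on $Y$ and an integer $i\ge0$, we consider two situations.
\begin{itemize}
\item[(I)] $\KK=\omega_Y\otimes N\otimes\JJ(h)$, where $h$ is a singular metric on $N$ with $\Theta_h\ge-\epsilon g^*\theta$ for some $0\le\epsilon<1/(2^{d-1}\deg Z)$.
\item[(II)] $Y$ is projective and $\KK=\omega_Y\otimes N$, where $N\equiv P+\Delta$ with $P$ nef and $\Delta$ a boundary, and $i\ge e-\nu_g(P)$.
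\end{itemize}
In both we write $\FF=R^ig_*\KK$.

\begin{lemma}\label{basic}
Let $k\ge1$.

\noindent
(1) In situation {\rm (I)}, $H^j(Z,\FF(k))=0$ for $j>0$, and $H^i(Y,\KK\otimes A^k)=H^0(Z,\FF(k))$. Moreover $R^qg_*\KK=0$ for $q>e$.

\noindent
(2) In situation {\rm (II)}, $H^q(Y,\KK\otimes A^k)=0$ and $R^qg_*\KK=0$ for $q>e-\nu_g(P)$. For any vector bundle $\EE$ on $Z$, the group $H^q(Y,\KK\otimes g^*\EE)$ vanishes for $q>d+i$ and equals $H^d(Z,\EE\otimes\FF)$ for $q=d+i$.

\noindent
(3) In both situations, $H^d(Z,\FF(k))=0$.
\end{lemma}

\begin{proof}
In (I), the bundle $N\otimes A^k$ has a metric with multiplier ideal $\JJ(h)$ and curvature at least $(k-\epsilon)g^*\theta$, and $\epsilon<1$. So (1) follows from Theorem \ref{analytic}(1),(2) and the Leray spectral sequence. In (II), the first vanishing follows from Theorem \ref{kv} and (\ref{numdim}). Taking $k\gg0$ gives the vanishing of the direct images, and the rest of (2) follows from the Leray spectral sequence. Part (3) follows from (1) and (2), as $d\ge1$.
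\end{proof}

The next theorem replaces $\OO(k)$ in (3) by the exterior powers of $Q$, which are globally generated but in general not ample on $Z$. The device of choosing points of $Z$ that span $\PP(V)$ comes from Green's vanishing theorem, \cite{green} (3.a.1).

\begin{theorem}\label{top}
In situations {\rm (I)} and {\rm (II)}, $H^d(Z,\Lambda^rQ\otimes\FF)=0$ for all $r\ge1$.
\end{theorem}

\begin{proof}
We use induction on $d$. Suppose first that $d=1$. Let $\tau:C\to Z$ be the normalization, write $g=\tau\circ g'$, and put $\FF_C=R^ig'_*\KK$, so that $\FF=\tau_*\FF_C$. We claim that
\begin{equation}\label{point}
H^1(C,\FF_C(x))=0\quad\text{for every } x\in C.
\end{equation}
In (I), take a K\"ahler form $\theta_C$ of total mass $1$ on $C$. The form $\epsilon\tau^*\theta+(1-\epsilon\deg Z)\theta_C$ has mass $1$, so it is the curvature of a smooth metric on $\OO_C(x)$. The product metric on $N\otimes g'^*\OO_C(x)$ has curvature at least $(1-\epsilon\deg Z)g'^*\theta_C$, and Theorem \ref{analytic}(1) applies. In (II), we have $R^qg'_*\KK=0$ for $q>i$ because $\tau$ is finite. The group in (\ref{point}) is then $H^{i+1}(Y,\KK\otimes g'^*\OO_C(x))$, which vanishes by Theorem \ref{kv} and (\ref{numdim}).

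A point $x\in C$ determines, up to scalar, a vector $v_x\in V^*$, and the corresponding section of $\tau^*Q$ vanishes at $x$. Since $Z$ lies in no hyperplane, there are points $x_1,\dots,x_s$ such that the $v_{x_j}$ form a basis of $V^*$. The sections $v_{x_{j_1}}\wedge\dots\wedge v_{x_{j_r}}$ generate $\tau^*\Lambda^rQ$, and each vanishes at $x_{j_1}$. We obtain a surjection
$$\bigoplus_{j_1<\dots<j_r}\OO_C(x_{j_1})\longrightarrow\tau^*\Lambda^rQ.$$
Tensor it with $\FF_C$. Since $H^1$ is right exact on a curve, (\ref{point}) proves the case $d=1$.

Now let $d\ge2$. We cut with a quadric, because a hyperplane section would no longer span $\PP(V)$. Choose a quadric $\Sigma\not\supseteq Z$, with $Y'=g^*\Sigma$ and $Z'=Z\cap\Sigma$, such that:
\begin{itemize}
\item $Y'$ is smooth, $Z'$ is reduced, and $\Sigma$ contains no associated subvariety of $R^ig_*\KK$ or of $R^{i+1}g_*\KK$;
\item in (I), $Y'$ contains no associated subvariety of $\OO_Y/\JJ(h)$, and $\JJ(h_{|Y'})=\JJ(h)\cdot\OO_{Y'}$;
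\item in (II), $\Delta_{|Y'}$ is a boundary.
\end{itemize}
The equality of multiplier ideals holds on a dense set by Theorem \ref{analytic}(3). The other conditions hold on a nonempty Zariski open set, so $\Sigma$ exists.

The divisor $Y'$ is connected, being the preimage of an ample divisor on the Stein factorization of $g$, which has dimension $d\ge2$. So $Z'=g(Y')$ is irreducible, of dimension $d-1$ and degree $2\deg Z$. It lies in no hyperplane, since hyperplane sections of $Z$ have degree $\deg Z$.

Put $\KK'=\KK\otimes A^2\otimes\OO_{Y'}$. By adjunction and the choice of $\Sigma$, this is $\omega_{Y'}\otimes N_{|Y'}\otimes\JJ(h_{|Y'})$ in (I), and $\omega_{Y'}\otimes N_{|Y'}$ in (II). The numbers $2^{d-1}\deg Z$, $e$ and $\nu_g(P)$ do not change in passing to $Y'$. So $(Y',\KK')$ is in the same situation as $(Y,\KK)$, and the inductive hypothesis applies to $\FF'=R^ig_*\KK'$.

The equation of $\Sigma$ acts injectively on $R^ig_*\KK$ and $R^{i+1}g_*\KK$. Hence the sequence $0\to\KK\to\KK\otimes A^2\to\KK'\to0$ gives an exact sequence $0\to\FF\to\FF(2)\to\FF'\to0$, and in turn
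$$H^{d-1}(Z',\Lambda^rQ\otimes\FF')\longrightarrow H^d(Z,\Lambda^rQ\otimes\FF)\longrightarrow H^d(Z,\Lambda^rQ\otimes\FF(2)).$$
The first group vanishes by induction. The last is a quotient of $\Lambda^rV^*\otimes H^d(Z,\FF(2))$, which vanishes by Lemma \ref{basic}(3).
\end{proof}

\section{The sharp division theorem}

Let $X$ be a compact K\"ahler manifold of dimension $n$, $L$ a line bundle, and $\fra$ a coherent ideal sheaf. Let $V\subseteq H^0(X,L\otimes\fra)$ be a subspace of dimension $s\ge2$ that generates $L\otimes\fra$.\footnote{If $s=1$, the maps $\mu^i_m$ below are isomorphisms for all $m\ge1$.} Take a log-resolution $f:Y\to X$, with $Y$ K\"ahler and $\fra\cdot\OO_Y=\OO_Y(-E)$. Then $V$ generates $A=f^*L-E$ and defines a surjection $g:Y\to Z\subseteq\PP(V)$, where $Z$ lies in no hyperplane. Put
$$d=\dim Z,\qquad e=n-d,$$
so that $1\le d\le\min\{n,s-1\}$. We allow two kinds of twist by a line bundle $B$.

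A \emph{pseudo-effective twist} is given by a singular metric $h=e^{-2\varphi}$ on $B$ with $\Theta_h\ge0$. We let $\JJ_m$ be the multiplier ideal of the weight $\varphi+\frac m2\log\sum|v_j|^2$, for a basis $v_j$ of $V$, and we set $\KK=\omega_Y\otimes f^*B\otimes\JJ(f^*h)$.

A \emph{nef twist} is given, for $X$ projective, by a nonzero ideal sheaf $\frb$ and $\lambda\in\QQ_{\ge0}$ such that $P=f^*B-\lambda F$ is nef. Here $f$ is a projective log-resolution of both ideals, and $\frb\cdot\OO_Y=\OO_Y(-F)$. We set
$$\JJ_m=\JJ(\fra^m\cdot\frb^\lambda),\qquad N=f^*B-\lfloor\lambda F\rfloor,\qquad\KK=\omega_Y\otimes N,\qquad\nu=\nu_g(P).$$
Thus $N\equiv P+\Delta$, where $\Delta$ is the boundary $\lambda F-\lfloor\lambda F\rfloor$.

In both cases we write
$$H^i_m=H^i\big(X,\OO_X(K_X+mL+B)\otimes\JJ_m\big),\qquad\mu^i_m:V\otimes H^i_{m-1}\longrightarrow H^i_m.$$
More generally, $K^i_{p,m}$ denotes the homology of the Koszul complex
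$$\Lambda^{p+1}V\otimes H^i_{m-1}\longrightarrow\Lambda^pV\otimes H^i_m\longrightarrow\Lambda^{p-1}V\otimes H^i_{m+1},$$
so that $K^i_{0,m}=\coker\mu^i_m$.

\begin{theorem}\label{main}
Let $i\ge0$, and assume one of the following:
\begin{itemize}
\item[(a)] the twist is pseudo-effective;
\item[(b)] the twist is nef and $P$ is fibrewise abundant (for instance, $B\otimes\frb^\lambda$ is nef and abundant);
\item[(c)] the twist is nef and $i\ge e-\nu$.
\end{itemize}
Then $\mu^i_m$ is surjective for every $m\ge d+1$, except possibly when $m=s=d+1$. In that case $Z=\PP^d$ and
$$\coker\mu^i_{d+1}\cong H^d(\PP^d,R^ig_*\KK).$$
Under {\rm (a)} or {\rm (b)}, moreover, $K^i_{p,m}=0$ for all $p\ge0$ and $m\ge d+1$, with the single exception $K^i_{s-d-1,\,d+1}\cong H^d(Z,R^ig_*\KK)$.
\end{theorem}

\begin{proof}
We first pass to $Y$. For $m\ge0$ we have
\begin{equation}\label{local}
f_*(\KK\otimes A^m)=\OO_X(K_X+mL+B)\otimes\JJ_m,\qquad R^qf_*(\KK\otimes A^m)=0\ \text{ for }q>0.
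\end{equation}
For a nef twist, this is the definition of $\JJ_m$ together with local vanishing (\cite{laz} 9.4.4). For a pseudo-effective twist, the pulled-back weight has multiplier ideal $\JJ(f^*h)\otimes\OO_Y(-mE)$, so the first equality is the change of variables formula. The second is Theorem \ref{analytic}(2), applied to $f^*B\otimes A^m$ with the product of $f^*h$ and a smooth semipositive metric on $A^m$. Therefore
$$H^i_m=H^i(Y,\KK\otimes A^m),$$
compatibly with multiplication by $V$. The same argument shows that $\FF=R^ig_*\KK$ does not change if $Y$ is replaced by a higher log-resolution.

Case (a) is situation (I) of \S3 with $\epsilon=0$, and case (c) is situation (II). We claim that case (b) also falls under (I). Take $Y$ high enough that Lemma \ref{descent} holds on it, and fix a rational $\epsilon$ with $0<\epsilon<1/(2^{d-1}\deg Z)$. Since $D+\epsilon g_W^*\OO(1)$ is big and nef, there is an effective divisor $G$ on $W$ such that $D+\epsilon g_W^*\OO(1)-\frac1kG$ is ample for all $k\gg0$. Take $k$ so large that $(Y,\Delta+\frac1k\pi^*G)$ is klt, and let $\theta_W$ be a K\"ahler form in this ample class. The current
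$$[\Delta]+\tfrac1k[\pi^*G]+\pi^*\theta_W-\epsilon g^*\theta$$
represents $c_1(N)$, so it is the curvature of a singular metric on $N$. This metric has trivial multiplier ideal and curvature at least $-\epsilon g^*\theta$, which proves the claim.

In both situations we use the exact sequences of vector bundles
\begin{equation}\label{koszul}
0\to(\Lambda^{a+1}M)(k-1)\to\Lambda^{a+1}V\otimes\OO(k-1)\to(\Lambda^aM)(k)\to0.
\end{equation}
Put $c=s-d-1\ge0$. Since $\det M\cong\OO(-1)$, we have
\begin{equation}\label{dual}
(\Lambda^{p+d}M)(1)\cong\Lambda^{c-p}Q,
\end{equation}
both sides being zero for $p>c$. Let $m\ge d+1$, so in particular $m\ge2$.

\smallskip
\noindent\emph{Situation {\rm (I)}.} By Lemma \ref{basic}(1), for $k\ge1$ we have $H^i_k=H^0(Z,\FF(k))$, and $\FF(k)$ has no higher cohomology. The sequences (\ref{koszul}) are locally split, so they remain exact after tensoring with $\FF$. They identify the Koszul cycles in $\Lambda^pV\otimes H^i_m$ with $H^0(Z,\Lambda^pM\otimes\FF(m))$. Using them for $(a,k)=(p,m),(p+1,m-1),\dots,(p+m-2,2)$, we get
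$$K^i_{p,m}\cong H^1\big(Z,\Lambda^{p+1}M\otimes\FF(m-1)\big)\cong\dots\cong H^{m-1}\big(Z,\Lambda^{p+m-1}M\otimes\FF(1)\big).$$
This vanishes if $m-1>d$. If $m=d+1$, it is $H^d(Z,\Lambda^{c-p}Q\otimes\FF)$ by (\ref{dual}). That group is zero for $p>c$, zero for $p<c$ by Theorem \ref{top}, and equal to $H^d(Z,\FF)$ for $p=c$. This proves all the assertions under (a) and (b).

\smallskip
\noindent\emph{Situation {\rm (II)}.} Here we stay on $Y$. Pull back (\ref{koszul}) and tensor with $\KK$. For $k\ge2$, the middle term has no cohomology in degrees greater than $i$, by Lemma \ref{basic}(2). Taking $(a,k)=(0,m),(1,m-1),\dots,(m-2,2)$, we get
\begin{align*}
\coker\mu^i_m&\cong H^{i+1}\big(Y,\KK\otimes g^*M\otimes A^{m-1}\big)\cong\cdots\\
&\cong H^{i+m-1}\big(Y,\KK\otimes g^*\Lambda^{m-1}M\otimes A\big).
\end{align*}
By Lemma \ref{basic}(2) and (\ref{dual}), this vanishes if $m-1>d$, and equals $H^d(Z,\Lambda^cQ\otimes\FF)$ if $m=d+1$. The latter group is zero for $c\ge1$ by Theorem \ref{top}, and is $H^d(\PP^d,\FF)$ for $c=0$.
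\end{proof}

In terms of the dimension of $X$, the result reads as follows. For $i=0$ it recovers the bound $n+1$ of \cite{el} without any strict positivity, apart from one exception.

\begin{corollary}\label{nbound}
Under the hypotheses of Theorem \ref{main}, let $0\le i\le n$ and $m\ge n+1-i$. Then $\mu^i_m$ fails to be surjective if and only if
$$m=s=d+1=n+1-i\qquad\text{and}\qquad B\otimes\JJ_0\cong\OO_X.$$
In that case the cokernel is one-dimensional.
\end{corollary}

\begin{proof}
If $i>e$, then $H^i_m=0$ by Lemma \ref{basic}. If $i\le e$, then $m\ge n+1-i\ge d+1$, so the only case to consider is $m=s=d+1$ and $i=e$. Since $R^qg_*\KK=0$ for $q>e$, the cokernel is then
$$H^d(\PP^d,R^eg_*\KK)=H^n(Y,\KK)=H^n(X,\omega_X\otimes B\otimes\JJ_0),$$
where we used (\ref{local}). This is one-dimensional if $B\otimes\JJ_0\cong\OO_X$. Suppose conversely that it is nonzero.

For a nef twist, Serre duality gives $H^0(Y,N^{-1})\ne0$. As $N\equiv P+\Delta$ is pseudo-effective, $N$ is trivial, and $B\otimes\JJ_0=f_*(\omega_{Y/X}\otimes N)\cong\OO_X$.

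For a pseudo-effective twist, duality gives a nonzero map $B\otimes\JJ(h)\to\OO_X$. Writing $\JJ(h)^{**}=\OO_X(-G)$, we obtain an effective divisor $G'\sim G-B$. By Skoda's integrability lemma, each coefficient of $G$ is at most the generic Lelong number of $\Theta_h$ along the corresponding component, so $\Theta_h\ge[G]$. The closed positive currents $\Theta_h-[G]$ and $[G']$ have cohomologically trivial sum, so both vanish. Thus $B\cong\OO_X(G)$ and $\JJ(h)=\OO_X(-G)$.
\end{proof}

\begin{corollary}\label{nef}
For an arbitrary nef twist, the assertions about $\mu^i_m$ in Theorem \ref{main} and Corollary \ref{nbound} hold for all $i\ge n-d-1$. In particular they hold for every $i$ if $d\ge n-1$, and so always on curves and surfaces.
\end{corollary}

\begin{proof}
If $\nu=0$ use (b), and if $\nu\ge1$ use (c).
\end{proof}

We also get a smaller bound for generators of adjoint rings than the bound $n+2$ of \cite{ep} Corollary 4.4.

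\begin{corollary}
Let $B$ be a nef and abundant line bundle on a smooth projective variety $X$, such that $L=K_X+B$ is globally generated and $d=\kappa(L)\ge1$. Then $\bigoplus_mH^0(X,mL)$ is generated in degrees at most $d+1$ if $h^0(L)>d+1$, and at most $d+2$ if $h^0(L)=d+1$.
\end{corollary}

\begin{proof}
For trivial ideals and $V=H^0(L)$, the map $\mu^0_m$ is the multiplication $H^0(L)\otimes H^0(mL)\to H^0((m+1)L)$.
\end{proof}

\section{Sharpness of the bound and of the hypotheses}

In this section the ideals are trivial and $V=H^0(X,L)$. We first check that $d+1$ cannot be lowered, however large $s$ is.

\begin{example}
Let $0\le i\le e$, and let $T$ be an abelian variety of dimension $e$. Take $X=\PP^1\times\PP^{d-1}\times T$, $B=\OO_X$, and $L$ the pull-back of $\OO(a,1)$ with $a\ge2$. Then
$$H^i_d=H^0\big(\PP^1\times\PP^{d-1},\OO(da-2,0)\big)\otimes H^i(T,\OO_T)\ne0.$$
Since $\OO((d-1)a-2,-1)$ has no sections, the K\"unneth formula shows that $\mu^i_d=0$. Similarly, the exception in Theorem \ref{main} occurs for each $i\le e$ when $X=\PP^d\times T$ and $L$ is the pull-back of $\OO(1)$.
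\end{example}

For a nef twist, Theorem \ref{main} applies whenever $\nu=0$ or $i\ge e-\nu$. For all other values of these invariants there is no uniform bound on $m$.

\begin{theorem}\label{counter}
Let $d\ge1$, $\nu\ge1$, $0\le i<e-\nu$ and $m\ge3$ be integers. There exist a smooth projective variety $X$ of dimension $d+e$, a globally generated line bundle $L$ with $\kappa(L)=d$, and a nef line bundle $B$ of numerical dimension $\nu$ on the general fibre of the map given by $|L|$, such that
$$H^0(X,L)\otimes H^i\big(X,\OO_X(K_X+(m-1)L+B)\big)\longrightarrow H^i\big(X,\OO_X(K_X+mL+B)\big)$$
is not surjective.
\end{theorem}

The construction starts from a pencil of ruled surfaces. They are genus two analogues of the surface in \cite{dps} Example 1.7, which Fujino \cite{fujino-II} used to show that the injectivity theorem fails for nef line bundles.

\begin{proof}
We first treat $(d,e,\nu,i)=(1,2,1,0)$. Put $l=m-2\ge1$.

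\smallskip
\noindent\emph{A direct image with a negative summand.} Let $C$ be a curve of genus $2$, let $p:S=C\times\PP^1\to\PP^1$ be the projection, and put $H=p^*\OO(1)$. Choose a basis $\eta_1,\eta_2$ of $H^1(C,\OO_C)$ and homogeneous coordinates $x,y$ on $\PP^1$. The class
$$\eta_1\otimes x^{2l}+\eta_2\otimes y^{2l}\in H^1(C,\OO_C)\otimes H^0(\PP^1,\OO(2l))=H^1(S,\OO_S(2lH))$$
defines an extension
$$0\longrightarrow\OO_S(2lH)\longrightarrow\EE\longrightarrow\OO_S\longrightarrow0.$$
Let $W=\PP(\EE)$, with tautological class $\xi$. We omit pull-backs from $S$ in the notation. As an extension of nef bundles $\EE$ is nef, so $\xi$ is nef. Let $D\subset W$ be the section given by $\EE\to\OO_S$. Then
$$D\sim\xi-2lH,\qquad K_W\sim-2\xi+K_C+(2l-2)H.$$

Tensor the extension with $\omega_C$ and push forward by $p$. The connecting map
$$H^0(C,\omega_C)\otimes\OO_{\PP^1}\longrightarrow H^1(C,\omega_C)\otimes\OO_{\PP^1}(2l)$$
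is cup product with the extension class. In the basis Serre dual to $\eta_1,\eta_2$ it is $(x^{2l},y^{2l})$, so its kernel is $\OO(-2l)$. Hence $p_*(\EE\otimes\omega_C)$ is an extension of $\OO(-2l)$ by $\OO(2l)^{\oplus2}$, and it splits because $H^1(\PP^1,\OO(4l))=0$. Put
$$\Gamma=K_W+D+2\xi+lH\sim\xi+K_C+(l-2)H.$$
We conclude that the direct image of $\OO_W(\Gamma)$ on $\PP^1$ is
\begin{equation}\label{negative}
\OO(3l-2)^{\oplus2}\oplus\OO(-l-2).
\end{equation}

\smallskip
\noindent\emph{A covering.} We have $\Gamma-K_W\equiv\frac52\xi+\frac12D$. We remove the fractional part by a Bloch--Gieseker covering followed by a double covering (cf.\ \cite{laz} \S4.1.B). Choose a line bundle $G$ on $W$ such that $\Lambda=G^{2}(-D)$ is very ample, and a finite map $\psi:W\to\PP^3$ with $\psi^*\OO(1)=\Lambda$. Let $\rho_1:W_1\to W$ be the base change of the map $\PP^3\to\PP^3$ that squares the coordinates. After composing $\psi$ with a general automorphism of $\PP^3$, both $W_1$ and $D_1=\rho_1^*D$ are smooth, by Kleiman's transversality theorem. Moreover
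$$\rho_{1*}\OO_{W_1}=\OO_W\oplus(\Lambda^{-1})^{\oplus6}\oplus\Lambda^{-2},$$
so $W_1$ is connected. As $\rho_1^*\Lambda$ is a square, $\OO_{W_1}(D_1)=R^2$ for some line bundle $R$. Let $\rho_2:X\to W_1$ be the corresponding double cover branched along $D_1$. Then $X$ is a smooth projective threefold, $\rho_{2*}\OO_X=\OO_{W_1}\oplus R^{-1}$, and $\rho_2^*D_1=2D'$. With $\rho=\rho_1\circ\rho_2$, set
$$L=\rho^*H,\qquad B=\rho^*(2\xi+lH)+D'.$$
Since $2B\sim5\rho^*\xi$, the line bundle $B$ is nef.

On the rulings of $W\to S$, the class $H$ has degree zero while $\Lambda$ and $D$ have positive degree. So $H\otimes\Lambda^{-1}$, $H\otimes\Lambda^{-2}$ and $\rho_1^*H\otimes R^{-1}$ are negative on covering families of curves, and have no sections. Therefore $H^0(X,L)=H^0(\PP^1,\OO(1))$, and $|L|$ defines the composite map $g:X\to\PP^1$. On a fibre of $W\to\PP^1$ the class $\xi$ is nonzero and has square zero, so $\nu_g(B)=1$.

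We have $K_X+D'=\rho_2^*(K_{W_1}+\rho_1^*D)$, and the trace map makes $\omega_W$ a direct summand of $\rho_{1*}\omega_{W_1}$. By the projection formula, $\OO_W(\Gamma)$ is a direct summand of $\rho_*\OO_X(K_X+B)$. By (\ref{negative}), $\OO(-m)$ is then a direct summand of $g_*\OO_X(K_X+B)$. The corresponding summand of $\mu^0_m$ is
$$H^0(\PP^1,\OO(1))\otimes H^0(\PP^1,\OO(-1))\longrightarrow H^0(\PP^1,\OO),$$
which is not surjective.

\smallskip
\noindent\emph{The general case.} Let $T$ be an abelian variety of dimension $e-\nu-1\ge i$, and put
\begin{gather*}
X'=X\times\PP^{d-1}\times\PP^{\nu-1}\times T,\\
L'=L\boxtimes\OO(1)\boxtimes\OO\boxtimes\OO_T,\qquad B'=B\boxtimes\OO(d)\boxtimes\OO(\nu)\boxtimes\OO_T.
\end{gather*}
These data have the required invariants $d$, $e$ and $\nu$. For each $k$, the group $H^i(X',\OO_{X'}(K_{X'}+kL'+B'))$ has the K\"unneth summand
$$H^0\big(X,\OO_X(K_X+kL+B)\big)\otimes H^0(\PP^{d-1},\OO(k))\otimes H^i(T,\OO_T).$$
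Multiplication by $H^0(L')=H^0(L)\otimes H^0(\OO(1))$ respects the K\"unneth decomposition. For $k=m$, its cokernel on this summand surjects onto $\coker\mu^0_m\otimes H^0(\PP^{d-1},\OO(m))\otimes H^i(T,\OO_T)$, which is nonzero.
\end{proof}

By Corollary \ref{nef}, three is the smallest dimension in which such examples exist. On the threefold above, $g_*(\omega_{X/\PP^1}\otimes B)$ has the summand $\OO(-l)$, and $H^1(\PP^1,g_*(\omega_X\otimes B)\otimes\OO(1))\ne0$. So both the semipositivity of direct images and Koll\'ar vanishing fail for nef twists.

\begin{remark}
In dimension four one can even keep $X$ and $L$ fixed. Let $C$ now be an elliptic curve, with $S$, $p$ and $H$ as above. Let $u:\OO^{\oplus2}\to\OO(1)$ be the evaluation map on $\PP^1$, with kernel $\OO(-1)$. For $0\ne\eta\in H^1(C,\OO_C)$, the class $\eta\otimes u$ defines a nef extension $0\to\OO_S(H)\to\EE\to\OO_S^{\oplus2}\to0$.

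For $j\ge1$, the image of $p_*\Sym^j\EE\to\Sym^j(\OO^{\oplus2})$ lies in the kernel of the connecting map $\Sym^j(\OO^{\oplus2})\to\Sym^{j-1}(\OO^{\oplus2})\otimes\OO(1)$. This map is the derivation induced by $u$, and its kernel is $\OO(-j)$. On the other hand, the extension splits over $\OO_S(-H)\subset\OO_S^{\oplus2}$. So $\OO(-j)$ is a direct summand of $p_*\Sym^j\EE$.

On $X=\PP(\EE)$ take $L=H$ and $B=(j+3)\xi$. The direct image of $\OO_X(K_X+B)$ on $\PP^1$ is $p_*\Sym^j\EE\otimes\OO(-1)$, so $\mu^0_{j+1}$ is not surjective. Thus no bound depending only on $(X,L)$ works for all nef $B$.
\end{remark}

\end{document}
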